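\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ctrop}{\mathcal C_{\T}}
\newcommand{\coneb}{\mathcal C_{\B}}
\newcommand{\cpath}{\mathcal C_{\mathrm{path}}}

\begin{document}
\title[Horn problems for Kac--Moody groups]{The multiplicative and tropical Horn problems for Kac--Moody groups}
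\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev, Podkopaeva and Szenes proved that the tropical and multiplicative Horn cones of $\mathrm{GL}(n,\mathbb C)$ coincide. We extend this theorem to every symmetrizable Kac--Moody group, complex or split real. The equality is exact and includes the walls of the Weyl chamber, although the cones need not be closed. The proof combines tropical estimates with a scaling property derived from moment maps. We also obtain the Kac--Moody version of Klyachko's theorem on singular values.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Horn problem}
The spectra of Hermitian matrices $X$, $Y$ and $X+Y$ fill a polyhedral cone, which Knutson and Tao \cite{KT} described by hives. Klyachko \cite{Kl} showed that the logarithms of the singular values of invertible matrices $A$, $B$ and $AB$ fill the same cone. Alekseev, Podkopaeva and Szenes \cite{APS1} introduced a tropical version of the problem, about heaviest multi-paths in planar networks. The main theorem of \cite{APS2} identifies the tropical cone with the multiplicative one. We study these problems for Kac--Moody groups.

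Let $\F$ be $\R$ or $\mathbb C$. Let $\g=\n_-\oplus(\fa\otimes\F)\oplus\n$ be a symmetrizable Kac--Moody algebra of finite rank over $\F$, with real Cartan subspace $\fa$, Chevalley generators $e_i,f_i$, linearly independent simple roots $\alpha_i$, and Weyl group $W$. We allow an abelian direct summand, so that $\mathfrak{gl}_n$ is included. We identify $\fa$ with $\fa^*$ by a nondegenerate invariant form with $(\alpha_i,\alpha_i)>0$.

Let $\fa_+$ be the closed dominant chamber; its interior points are called \emph{regular}. Let $\fa_0$ be the orthogonal complement of the roots, choose fundamental weights $\omega_i$, and put $\PP=\fa_0+\sum\Z_{\ge0}\omega_i$. We write $h\le h'$ if $h'-h\in\sum\R_{\ge0}\alpha_i$, or equivalently if $(\Lambda,h)\le(\Lambda,h')$ for all $\Lambda\in\PP$.

The role of hives will be played by real Lakshmibai--Seshadri paths \cite{Li}. Let $\cpath$ be the set of $(\lambda,\mu,\nu)\in\fa_+^3$ for which there are a chain $w_1>\dots>w_r$ in the Bruhat order and numbers $t_j\ge0$ with $\sum t_j=1$ such that
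\begin{equation}\label{path}
\mu_j:=\mu+t_1w_1\lambda+\dots+t_jw_j\lambda\in\fa_+\quad(1\le j\le r),\qquad \mu_r=\nu .
\end{equation}
Requiring $w_1$ to have length at most $N$ defines a subset $\cpath^N$. It is closed, since there are finitely many such chains and $(t_j)$ ranges over a simplex.

\begin{ex}
For $\mathfrak{sl}_2$, the conditions are $0\le t_1\le 1$, $t_1\lambda\le\mu$ and $\nu=\mu+(1-2t_1)\lambda$. They give $|\lambda-\mu|\le\nu\le\lambda+\mu$.
\end{ex}

\subsection{The multiplicative problem}
For $\Lambda\in\PP$, let $V_\Lambda$ be the irreducible module with highest weight vector $v_\Lambda$. It has a scalar product such that $\|v_\Lambda\|=1$, $e_i^*=f_i$ and $h^*=h$ for $h\in\fa$. Denote its completion by $\HH_\Lambda$ and the operator norm by $\|\cdot\|_\Lambda$.

The group $G$ is generated, as a group of operators on $\bigoplus V_\Lambda$, by $e^{\fa}$ and the images $G_i$ of $\mathrm{SL}(2,\F)$ attached to the simple roots. Let $K_i\subset G_i$ be the image of $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$, and let $K$ be generated by the $K_i$. Let $\B$ be generated by $e^{\fa}$ and the positive real root subgroups. Then $G=K\B=\B K$.

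If $g\in G$ is bounded on every $V_\Lambda$, there is a unique $\sigma(g)\in\fa_+$ with
\begin{equation}\label{sigma}
\log\|g\|_\Lambda=(\Lambda,\sigma(g)),\qquad\Lambda\in\PP
\end{equation}
(Lemma \ref{cartan}). For $\lambda\in\fa_+$, the dressing orbit $\B_\lambda=\B\cap Ke^\lambda K$ consists of bounded elements with $\sigma=\lambda$. The \emph{multiplicative Horn cone} is
\[
\coneb=\{(\lambda,\mu,\sigma(AB));\ \lambda,\mu\in\fa_+,\ A\in\B_\lambda,\ B\in\B_\mu\}.
\]
In finite type the orbits $\B_\lambda$ cover $\B$. For $\mathfrak{gl}_n$, the coordinates of $\sigma(A)$ are the logarithms of the singular values, and $\coneb$ is the cone of \cite{APS2}.

For a word $\ii=(i_1,\dots,i_l)$, let $K_\ii=K_{i_1}\times\dots\times K_{i_l}$. We use the same letter for a point of this compact manifold and for the product of its entries. Put
\[
\Sigma(\lambda,k,\mu)=\sigma(e^\lambda ke^\mu),\qquad
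\Pi_\ii(\lambda,\mu)=\Sigma(\lambda,K_\ii,\mu).
\]
Since $G=\B K$, a triple lies in $\coneb$ exactly when $\nu\in\Pi_\ii(\lambda,\mu)$ for some $\ii$.

\subsection{Networks}
A \emph{weighted network} $\Gamma$ is a word $\ii$ together with elements $h_0,\dots,h_l\in\fa$, placed between its letters and at its two ends. In the concatenation $\Gamma\circ\Gamma'$, the two elements at the junction are added.

Multi-paths are replaced by the trails of Berenstein and Zelevinsky \cite{BZ}. An \emph{$\omega_i$-trail} is a sequence $\gamma_0,\dots,\gamma_l$ of weights of $V_{\omega_i}$ such that $\gamma_{p-1}=\gamma_p+n_p\alpha_{i_p}$ with $n_p\in\Z_{\ge0}$, and $e_{i_1}^{n_1}\cdots e_{i_l}^{n_l}$ is nonzero on the weight space of $\gamma_l$. Its \emph{value} is $\sum_p(\gamma_p,h_p)$.

We call $\Gamma$ \emph{admissible} if for each $i$ there is an $\omega_i$-trail of maximal value. This is automatic in finite type. Define $m^\T(\Gamma)\in\fa$ by requiring that $(\omega_i,m^\T(\Gamma))$ be this maximum and that $m^\T(\Gamma)-\sum h_p$ be orthogonal to $\fa_0$. The \emph{tropical Horn cone} is
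\[
\ctrop=\{(m^\T(\Gamma),m^\T(\Gamma'),m^\T(\Gamma\circ\Gamma'));\ \Gamma,\ \Gamma',\ \Gamma\circ\Gamma'\text{ admissible}\}.
\]

\begin{ex}\label{gln}
For $\mathfrak{gl}_n$, draw $n$ horizontal lines, and for each letter $i$ a slanted edge between lines $i$ and $i+1$. The $h_p$ are the weights of the horizontal edges; weights on slanted edges can be absorbed into them. The $\omega_k$-trails are the families of $k$ disjoint paths.

The network $\Gamma_0$ of \cite{APS2} corresponds to a reduced word for the longest permutation. Any word, completed by edges of very negative weight, can be brought to this one by subtraction-free changes of variables preserving all minors \cite{Lu}. So $\ctrop$ is the real tropical cone of \cite{APS2}. For $\widehat{\mathfrak{sl}}_n$, the same picture is drawn on a cylinder.
\end{ex}

\subsection{Results: comparison of the cones}

\begin{theorem}\label{main}
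For every symmetrizable Kac--Moody algebra, over $\R$ or $\mathbb C$,
\[
\ctrop=\coneb=\cpath .
\]
\end{theorem}

By Example \ref{gln}, this contains the main theorem of \cite{APS2}. The proof does not use Klyachko's theorem, and yields the following extension of it.

\begin{theorem}\label{additive}
For $\lambda,\mu\in\fa_+$ and $k\in K$, there is $\ell(\lambda,k,\mu)\in\fa_+$ such that
\[
(\Lambda,\ell(\lambda,k,\mu))=\sup_{u\in V_\Lambda,\ \|u\|=1}\langle(\lambda+\Ad_k\mu)u,u\rangle,\qquad\Lambda\in\PP.
\]
For every word $\ii$, we have $\ell(\lambda,K_\ii,\mu)=\Pi_\ii(\lambda,\mu)$. In particular, the additive Horn problem has solution set $\coneb$.
\end{theorem}

\begin{corollary}\label{tensor}
Let $\lambda,\mu,\nu\in\PP$ and $\lambda+\mu-\nu\in\sum\Z\alpha_i$. Then $(\lambda,\mu,\nu)\in\coneb$ if and only if $V_{N\nu}\subset V_{N\lambda}\otimes V_{N\mu}$ for some $N\ge1$.
\end{corollary}

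In finite type, much of this is known. The additive and multiplicative cones were identified in \cite{Kl,AMW,EL,KLM}, the relation with paths goes through buildings \cite{KLM,KM}, and tropical models for tensor products are given in \cite{BZ,BK}. The method of \cite{APS2} was applied to products of three matrices in \cite{ABGL}.

In infinite type, the closest results are the convexity theorems for a single orbit of Kac and Peterson \cite{KP} and of Zellhofer and K\"ohl \cite{ZK}, and the non-archimedean theory of Gaussent and Rousseau \cite{GR}. The tensor cone in Corollary \ref{tensor} was studied by Brown and Kumar \cite{BrK} and by Ressayre \cite{Re}. To our knowledge, the real or complex multiplicative cone had not been determined for any infinite-dimensional Kac--Moody group.

\begin{rem}
The argument of \cite{APS2} uses Liouville measures on dressing orbits and the closedness of the cones. Here the orbits can have infinite dimension, and the cones need not be closed. For instance, let $\g$ be affine with null root $\delta$, and let $\lambda,\mu$ be regular. Long translations $w$ and suitable $\eps\to0$ give $\eps w\lambda\to-\delta$. The triples $(\eps\lambda,\mu,\mu+\eps w\lambda)\in\cpath$ then tend to $(0,\mu,\mu-\delta)\notin\cpath$.
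\end{rem}

\begin{rem}
In infinite type, not every element has a Cartan decomposition \cite{MH}. Mere boundedness cannot replace the conditions in our definitions. In hyperbolic type of rank two, let $q>1$ be an eigenvalue of a Coxeter element $w$, and let $h=\lim q^{-m}w^m\lambda\ne0$ with $\lambda$ regular. All weights $\gamma$ of $V_\Lambda$ satisfy $(\gamma,h)\le0$, and $(w^m\Lambda,h)\to0$. Hence $\sigma(e^h)=0$. If $\mu$ and $\mu+h$ are dominant, the pair $e^h,e^\mu$ gives the triple $(0,\mu,\mu+h)\notin\cpath$. So do the corresponding networks with empty word, if maxima are replaced by suprema.

For arbitrary $A,B\in G$ acting by compact operators, Lemma \ref{compact}(c) places the triple in the closure of $\coneb$. We claim no more for such pairs.
\end{rem}

\subsection{The structure of the paper}
Section \ref{sec:trop} shows that $\cpath\subset\ctrop$, and approximates each tropical triple by rescaled multiplicative ones using a fixed word. Section \ref{sec:moment} proves that $\Pi_\ii(\lambda,\mu)$ scales linearly for regular $\lambda,\mu$. This is the central step, and it replaces the Duistermaat--Heckman argument of \cite{APS2}. Section \ref{sec:comp} extracts paths from products, extends the results to the walls, and proves Theorem \ref{main}. Theorem \ref{additive} is proved in the Appendix.

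\section{The tropical analysis}\label{sec:trop}

\subsection{Preliminaries}
We use the following standard facts; see \cite[Chapters 2, 10, 11]{Kac} and \cite{KP}.

\begin{itemize}
\item[(F1)] Tensor products of the $V_\Lambda$ are orthogonal direct sums of such modules. We embed $V_{\Lambda+\Lambda'}$ in $V_\Lambda\otimes V_{\Lambda'}$ by $v_{\Lambda+\Lambda'}=v_\Lambda\otimes v_{\Lambda'}$. A weight $\gamma$ of $V_\Lambda$ with $(\gamma,\gamma)=(\Lambda,\Lambda)$ lies in $W\Lambda$.

\item[(F2)] The Hermitian form $(x,y^*)$ is positive definite on $\n$. Let $(x_\tau)$ be an orthonormal basis of root vectors, with roots $\beta_\tau$, and let $(y_a),(y^a)$ be dual bases of $\fa$. By the formula for the Casimir operator,
\[
\Omega=\sum y_a\otimes y^a+\sum(x_\tau\otimes x_\tau^*+x_\tau^*\otimes x_\tau)
\]
acts on $V_{\Lambda+\Lambda'}$ by $(\Lambda,\Lambda')$. Also, $\sum x_\tau^*x_\tau$ acts on the vectors of weight $\gamma$ in $V_\Lambda$ by a quadratic polynomial in $\gamma$.

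\item[(F3)] We have $\B G_i\subset K_i\B$. Hence $G_\ii:=e^\fa G_{i_1}\cdots G_{i_l}\subset K_\ii\B$.
\end{itemize}

The Iwasawa projection $H:G\to\fa$ is given by $\|gv_\Lambda\|=e^{(\Lambda,H(g))}$. For $z\in W$, we choose a representative $\dot z\in K$.

Fix $\rho\in\fa$ with $(\alpha_i,\rho)=1$ for all $i$. The \emph{depth} of a weight $\gamma$ of $V_\Lambda$ is $d(\gamma)=(\Lambda-\gamma,\rho)$. The number of distinct weights of depth $d$ grows at most polynomially. Let $E_\gamma$, $E_d$, $E_{\le d}$, and so on be the orthogonal projections defined by weight and depth. The letter $c$ denotes positive constants, which may change from line to line.

The irreducible $G_i$-submodules containing a vector of depth $d$ have their highest vector at depth at most $d$. Their dimensions are therefore at most $c(1+d)$. It follows that
\begin{equation}\label{growth}
\|e_iE_d\|+\|f_iE_d\|\le c(1+d),\qquad \|e_i^nE_d\|/n!\le c^{1+d}.
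\end{equation}
It also follows that, for $g\in G_\ii$,
\begin{equation}\label{band}
E_{d'}\,g\,E_d=0\quad\text{unless}\quad c^{-1}\le\frac{1+d'}{1+d}\le c,
\end{equation}
where $c$ depends only on $\Lambda$ and $\ii$. The depths along a trail are comparable in the same way. By (F2),
\begin{equation}\label{casimir}
\sum_\tau\|x_\tau u\|^2\le c\sum_d(1+d)^2\|E_du\|^2 .
\end{equation}

Call $u\in\HH_\Lambda$ \emph{tame} if $\|E_du\|$ decays exponentially. By \eqref{growth} and \eqref{band}, $\g$ and $K$ preserve tame vectors. For regular $\mu$, the norms $\|e^\mu E_d\|$ decay exponentially, so $e^\mu$ is compact and has tame image. Differentiating $\sum_de^\lambda ke^\mu E_d$ term by term shows that $e^\lambda ke^\mu$ is smooth in operator norm as a function of $k\in K_\ii$ and regular $\lambda,\mu$.

\subsection{Singular values of a single element}
A \emph{flag} is a family of unit vectors $\xi_\Lambda\in\HH_\Lambda$ with $\xi_{\Lambda+\Lambda'}=\xi_\Lambda\otimes\xi_{\Lambda'}$ and $\xi_\Lambda=v_\Lambda$ for $\Lambda\in\fa_0$. An example is $(\kappa v_\Lambda)$ with $\kappa\in K$. If a sequence of flags converges in each $\HH_{\omega_i}$, it converges to a flag.

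\begin{lemma}\label{flag}
For every flag $\xi$ there is $z\in W$ such that $\langle\xi_\Lambda,\dot zv_\Lambda\rangle\ne0$ for all $\Lambda$.
\end{lemma}

\begin{proof}
Order weights by depth, breaking ties lexicographically. Let $u_\Lambda$ be the first nonzero weight component of $\xi_\Lambda$, of weight $\gamma_\Lambda$. Then $u_{\Lambda+\Lambda'}=u_\Lambda\otimes u_{\Lambda'}$, so $\gamma_\Lambda$ is additive in $\Lambda$. Pairing $\Omega(u_\Lambda\otimes u_\Lambda)$ with $u_\Lambda\otimes u_\Lambda$ gives $(\gamma_\Lambda,\gamma_\Lambda)=(\Lambda,\Lambda)$. By (F1), $\sum\gamma_{\omega_i}=z\sum\omega_i$ for some $z$. Since $z^{-1}\gamma_{\omega_i}\le\omega_i$ for each $i$, all these inequalities are equalities.
\end{proof}

\begin{lemma}\label{cartan}
If $g\in G$ is bounded on every $V_{\omega_i}$, there is a unique $\sigma(g)\in\fa_+$ satisfying \eqref{sigma}.
\end{lemma}

\begin{proof}
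Put $a=g^*g$. By (F1), $\|a\|_{\Lambda+\Lambda'}\le\|a\|_\Lambda\|a\|_{\Lambda'}$. For $x\in G$, the number $\lim_m\|a^mxv_\Lambda\|^{1/m}$ is multiplicative in $\Lambda$. It is the maximum of the support of the spectral measure of $a$ at $xv_\Lambda$.

The orbit $Gv_\Lambda$ spans $V_\Lambda$, and any two elements of $G$ are joined by an analytic curve in some $G_\ii$. So, given finitely many nonzero spectral projections in the various $\HH_\Lambda$, there is $x$ such that none of them kills the corresponding $xv_\Lambda$. Taking projections near the top of the spectrum gives $\|a\|_{\Lambda+\Lambda'}\ge\|a\|_\Lambda\|a\|_{\Lambda'}$.

Thus $\log\|g\|_\Lambda$ is additive, and it is clearly linear on $\fa_0$. This defines $\sigma(g)$. It is dominant because $V_{2\omega_i-\alpha_i}\subset V_{\omega_i}\otimes V_{\omega_i}$.
\end{proof}

We have $\sigma(g^*)=\sigma(g)$. The operators $e^{t\rho-t(\Lambda,\rho)}$ are contractions tending strongly to $1$ as $t\downarrow0$. Therefore, for all $\lambda,\mu\in\fa_+$,
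\begin{equation}\label{ray}
\lim_{t\downarrow0}\Sigma(\lambda+t\rho,k,\mu+t\rho)=\Sigma(\lambda,k,\mu).
\end{equation}

\begin{lemma}\label{compact}
Let $g\in G$ be compact on every $\HH_{\omega_i}$. Put $\nu=\sigma(g)$ and $a=g^*g$.
\begin{itemize}
\item[(a)] There is $x\in G$ such that, writing $a^mx\in\kappa_m\B$ with $\kappa_m\in K$, the flags $(\kappa_mv_\Lambda)$ converge to a flag $\xi$ with $a\xi_\Lambda=e^{2(\Lambda,\nu)}\xi_\Lambda$. We call $\xi$ a \emph{top flag} of $g$.
\item[(b)] On each $\HH_\Lambda$, the operator $e^\nu$ is compact and has the same singular values as $g$. The stabilizer $W_\nu$ is finite.
\item[(c)] We have $\kappa_me^{2\nu}\kappa_m^{-1}\to a$ in norm on each $\HH_\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As above, choose $x$ such that no $xv_{\omega_i}$ is orthogonal to the top eigenspace of $a$. Then $\kappa_mv_{\omega_i}=a^mxv_{\omega_i}/\|a^mxv_{\omega_i}\|$ converges to a top eigenvector.

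(b) By (F1) and \eqref{sigma}, $g$ and $e^\nu$ have the same norm on every $\bigwedge^r\HH_\Lambda$. This gives the first claim. For regular $\Lambda$, the top eigenvalue of $e^\nu$ has multiplicity at least $|W_\nu|$, which gives the second.

(c) Let $U$ be the sum of the weight spaces with $(\gamma,\nu)\ge t$. It is $\n$-stable and has finite dimension $r$, so $\bigwedge^rU$ is spanned by a highest weight vector $u$. By (a), $\kappa_mu$ converges to an eigenvector of $\bigwedge^ra$. By (b), its eigenvalue is the largest one and is simple. Hence $\kappa_mU$ converges to the spectral subspace of $a$ for $[e^{2t},\infty)$. As $t$ is arbitrary, (c) follows.
\end{proof}

\subsection{From paths to networks}
The next construction is a discrete form of the passage from paths to triangular matrices in \cite{BBO}.

\begin{proposition}\label{pathtrop}
$\cpath\subset\ctrop$.
\end{proposition}

\begin{proof}
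Take data as in \eqref{path}. Since $w_{j+1}<w_j$, we have $\dot w_{j+1}v_{\omega_i}\in U(\n)\dot w_jv_{\omega_i}$. Extremal weight spaces have dimension one, so some monomial in the generators of $\n$ takes $\dot w_jv_{\omega_i}$ to a nonzero multiple of $\dot w_{j+1}v_{\omega_i}$. Choose a word $\jj_j$ containing such a monomial as a subword for every $i$. Let $\Gamma$ be the network
\[
(t_rw_r\lambda)\ \ \jj_{r-1}\ \cdots\ \jj_2\ \ (t_2w_2\lambda)\ \ \jj_1\ \ (t_1w_1\lambda),
\]
with all other $h_p$ equal to zero. Let $\Gamma'$ have the empty word and $h_0=\mu$.

Denote by $\gamma^j$ the term of an $\omega_i$-trail at the position of $t_jw_j\lambda$. The value of the trail in $\Gamma$ is $\sum t_j(\gamma^j,w_j\lambda)\le(\omega_i,\lambda)$. By construction there is a trail with $\gamma^j=w_j\omega_i$, and it gives equality. By summation by parts, the value in $\Gamma\circ\Gamma'$ is
\[
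(\gamma^r,\nu)-\sum_{j=1}^{r-1}(\gamma^{j+1}-\gamma^j,\mu_j)\le(\omega_i,\nu),
\]
because $\gamma^{j+1}\ge\gamma^j$ and $\mu_j\in\fa_+$. The constant trail $\omega_i$ gives equality. So the tropical triple is $(\lambda,\mu,\nu)$.
\end{proof}

\subsection{Tropical estimates for a product}
As in \cite{APS2}, we exponentiate the weights of a network. The additional task is to replace the resulting elements by elements of $Ke^{\fa_+}K$ while keeping the length of the word bounded.

\begin{proposition}\label{approx}
Let $(\lambda,\mu,\nu)\in\ctrop$. There are a word $\jj$ and triples $(\lambda_\eps,\mu_\eps,\nu_\eps)\in\fa_+^3$, tending to $(\lambda,\mu,\nu)$ as $\eps\downarrow0$, with the following property. Each $\nu_\eps$ is a limit of points of $s^{-1}\Pi_\jj(s\lambda_\eps,s\mu_\eps)$ along a sequence $s\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: damping.} Let $\Gamma,\Gamma'$ realize the triple. In each of them, choose an optimal $\omega_i$-trail for every $i$, and let $d_0$ bound all depths in these trails. Add $\eps\rho$ at the left end of $\Gamma$ and at the right end of $\Gamma'$. Each addition changes the value of a trail by $\eps(\omega_i,\rho)-\eps d$, where $d$ is its depth at that end.

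In each of the three new networks, a trail of largest depth $d$ thus has value at most $c-\eps'd$, for some $\eps'>0$. They are admissible, and their triple $(\lambda_\eps,\mu_\eps,\nu_\eps)$ tends to $(\lambda,\mu,\nu)$. In the new $\Gamma$ and $\Gamma'$, trails deeper than $d_0$ at the modified end fall short of the maximum by at least $\eps$. We now fix $\eps$ and work with the new networks.

\emph{Step 2: exponentiation.} Put
\[
A_s=e^{sh_0}\exp(\theta_1e_{i_1})\,e^{sh_1}\cdots\exp(\theta_le_{i_l})\,e^{sh_l},
\]
and define $B_s$ from $\Gamma'$ in the same way, with further parameters $\theta_p$. On $V_{\omega_i}$, each of $A_s$, $B_s$ and $A_sB_s$ is a sum over trails. Different trails with the same endpoints carry different monomials in the $\theta_p$. Choose $\theta_p\in(0,1)$ outside countably many hypersurfaces, so that the terms of such trails of equal value never cancel.

By \eqref{growth}, a trail of value $b$ and largest depth $d$ contributes an operator of norm at most $c^{1+d}e^{sb}$. There are polynomially many trails for each $d$. For large $s$ the sums therefore converge in norm, to compact operators. Any family of trails of values at most $b$ contributes $O(e^{sb})$. Consequently
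\[
\sigma(A_s)=s\lambda_\eps+O(1),\quad \sigma(B_s)=s\mu_\eps+O(1),\quad \sigma(A_sB_s)=s\nu_\eps+O(1).
\]
Each norm is attained, up to a bounded factor, on a block between two fixed weight spaces. In particular $\lambda_\eps,\mu_\eps,\nu_\eps\in\fa_+$.

We also have $\|B_sE_{>d}\|=O(e^{s(c-\eps'd)})$. By Lemma \ref{compact}(b), at most $\operatorname{rank}E_{\le d}$ weights satisfy $(\gamma,\mu_\eps)>c-\eps'd$. So $e^{\mu_\eps}$ is compact, and likewise $e^{\lambda_\eps}$.

\emph{Step 3: factorization.} A top flag $\xi$ of $B_s$ satisfies
\[
\|E_{>d_0}\xi_{\omega_i}\|\le\|B_sE_{>d_0}\|/\|B_s\|\longrightarrow0.
\]
Along a sequence $s\to\infty$ these flags converge. Lemma \ref{flag}, applied to the limit, gives $z$ with $\|B_s\dot zv_{\omega_i}\|\ge c^{-1}\|B_s\|_{\omega_i}$ and $d(z\omega_i)\le d_0$ for all $i$. Thus $z$ lies in a finite set independent of $\eps$. By (F3), $B_s\dot z=k_sb_s$, where $b_s\in\B$ and $k_s\in K$ is given by a word independent of $s$ and $\eps$. Both $H(b_s)$ and $\sigma(b_s)$ equal $s\mu_\eps+O(1)$.

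We claim that $n_s=e^{-s\mu_\eps}b_s$ and its inverse stay bounded on each $E_{\le d}V_{\omega_i}$. This operator is triangular with diagonal entries $e^{O(1)}$, so it suffices to bound its entries. Let $u,u'$ be unit weight vectors, with $u$ of weight $\gamma$ and $u'$ of depth at least $d(\gamma)$. Let $\zeta$ be the wedge of an orthonormal basis of $E_{<d(\gamma)}V_{\omega_i}$, and let $\chi$ be its weight. Since $\zeta\wedge u$ is a highest weight vector,
\[
e^{(\chi,H(b_s))}|\langle b_su',u\rangle|
=|\langle b_s(\zeta\wedge u'),\zeta\wedge u\rangle|
\le e^{(\chi+\gamma,\sigma(b_s))}.
\]
Hence $\langle b_su',u\rangle=O(e^{s(\gamma,\mu_\eps)})$, which proves the claim.

\emph{Step 4: the product.} Along a further subsequence, the same argument gives $A_s^*\dot z'=k_s'e^{s\lambda_\eps}n_s'$. Then
\[
\dot z'^{-1}A_sB_s\dot z=(n_s')^*g_sn_s,\qquad g_s=e^{s\lambda_\eps}(k_s')^{-1}k_se^{s\mu_\eps},
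\]
and $(k_s')^{-1}k_s\in K_\jj$ for a word $\jj$ independent of $s$ and $\eps$.

Let $E=E_{\le d}$ on $V_{\omega_i}$. Since $n_s$ and $n_s'$ preserve the image of $E$, Step 3 shows that $\|Eg_sE\|$ and $\|E\dot z'^{-1}A_sB_s\dot zE\|$ agree up to a bounded factor. For large fixed $d$, the latter has the order of $e^{s(\omega_i,\nu_\eps)}$. By compactness of $e^{\lambda_\eps}$ and $e^{\mu_\eps}$, we can also take $d$ so large that $\|g_s-Eg_sE\|$ has smaller order. Therefore $s^{-1}\sigma(g_s)\to\nu_\eps$.
\end{proof}

\section{Moment maps and scaling invariance}\label{sec:moment}

In this section $\lambda$ and $\mu$ are regular, the word $\ii$ is fixed, and
\[
\Phi(s,k)=s^{-1}\Sigma(s\lambda,k,s\mu),\qquad s>0,\ k\in K_\ii.
\]
This map is locally Lipschitz. We show that its image for fixed $s$ does not depend on $s$.

\subsection{Critical points}
For Hermitian matrices, critical points of the eigenvalue map come from reducible pairs. This principle goes back to Horn \cite{Horn}; see \cite{MPW} for a recent use. We need a version in which $k$ moves only in the finite-dimensional manifold $K_\ii$.

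\begin{proposition}\label{critical}
Let $\nu=\Phi(s,k)$, and let $\eta\in\fa$ be fixed by $W_\nu$. Then $(\eta,\Phi)$ is smooth near $(s,k)$. If its differential along $K_\ii$ vanishes at this point, then so does its derivative in $s$.
\end{proposition}

\begin{proof}
We may assume $s=1$. Write $g=e^\lambda ke^\mu=g_0g_1\cdots g_{l+1}$, where $g_0=e^\lambda$, $g_{l+1}=e^\mu$, and $g_1,\dots,g_l$ are the entries of $k$. Write $\eta=\sum\eta_j\Lambda_j$, where each $\Lambda_j$ lies in $\fa_0$ or equals some $\omega_i$ with $(\alpha_i,\nu)>0$. By Lemma \ref{compact}(b), the top singular value of $g$ on $\HH_{\Lambda_j}$ is simple. This proves smoothness.

Let $\xi$ be a top flag of $g$, and put $\xi'_\Lambda=g\xi_\Lambda/\|g\|_\Lambda$. These vectors lie in the images of $e^\mu$ and $e^\lambda$, so they are tame. For $-1\le p\le l+1$, define a linear form on $\g$ by
\[
Y_p(x)=\sum_j\frac{\eta_j}{\|g\|_{\Lambda_j}}\,
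\langle g_0\cdots g_p\;x\;g_{p+1}\cdots g_{l+1}\xi_{\Lambda_j},\xi'_{\Lambda_j}\rangle .
\]
Then $Y_p=Y_{p-1}\circ\Ad_{g_p}$. By first-order perturbation theory, $\operatorname{Re}Y_p(x)$ is the derivative of $(\eta,\sigma(g))$ under a variation of $\lambda$, $k$ or $\mu$ which inserts $\exp(tx)$ after $g_p$. The two extreme forms are moment maps of flags:
\begin{equation}\label{moment}
Y_{-1}(x)=\sum\eta_j\langle x\xi'_{\Lambda_j},\xi'_{\Lambda_j}\rangle,\qquad
Y_{l+1}(x)=\sum\eta_j\langle x\xi_{\Lambda_j},\xi_{\Lambda_j}\rangle .
\end{equation}
Both satisfy $Y(x^*)=\overline{Y(x)}$.

\emph{Step 1: the moment maps lie in $\fa$.} Put
\[
Q(Y)=\sum_\tau|Y(x_\tau)|^2-\sum_\tau|Y(x_\tau^*)|^2 .
\]
For each $Y_p$, both sums are finite by tameness and \eqref{casimir}. We have
\begin{align*}
Q(Y_0)&=\phantom{-}\sum_\tau2\sinh\bigl(2(\beta_\tau,\lambda)\bigr)\,|Y_{-1}(x_\tau)|^2\ge0,\\
Q(Y_l)&=-\sum_\tau2\sinh\bigl(2(\beta_\tau,\mu)\bigr)\,|Y_{l+1}(x_\tau)|^2\le0 .
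\end{align*}

Let $1\le p\le l$ and $i=i_p$. At a critical point, $\operatorname{Re}Y_{p-1}$ and $\operatorname{Re}Y_p$ vanish on $te_i-\bar tf_i$ for all $t\in\F$. Both forms thus satisfy $Y(f_i)=\overline{Y(e_i)}$, and the root $\alpha_i$ contributes nothing to $Q(Y_{p-1})$ or $Q(Y_p)$. The group $K_i$ acts unitarily on the sum of the other positive root spaces, and its action commutes with $x\mapsto x^*$. Hence $Q(Y_p)=Q(Y_{p-1})$.

It follows that $Q(Y_0)=Q(Y_l)=0$, so $Y_{-1}$ and $Y_{l+1}$ vanish on all root spaces. There are therefore $h,h'\in\fa$ such that
\[
Y_{-1}=Y_0=(h',\cdot),\qquad Y_l=Y_{l+1}=(h,\cdot),\qquad \Ad_kh=h' .
\]
The derivative of $(\eta,\Phi)$ in $s$ equals $(h',\lambda)+(h,\mu)-(\eta,\nu)$. It remains to show that this is zero.

\emph{Step 2: $h$ is conjugate to $\eta$.} Choose $z$ for $\xi$ by Lemma \ref{flag}. Pair the identity
\[
\Omega(\xi_{\Lambda_j}\otimes\xi_\Lambda)=(\Lambda_j,\Lambda)\,\xi_{\Lambda_j}\otimes\xi_\Lambda
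\]
with $\xi_{\Lambda_j}\otimes\dot zv_\Lambda$. The series converge absolutely by \eqref{casimir}. Multiply by $\eta_j$ and sum over $j$. The root terms disappear by Step 1, leaving
\[
(h,z\Lambda)\langle\xi_\Lambda,\dot zv_\Lambda\rangle=(\eta,\Lambda)\langle\xi_\Lambda,\dot zv_\Lambda\rangle .
\]
Thus $h=z\eta$.

\emph{Step 3: the value of $(\eta,\nu)$.} Suppose that $\kappa\in K$ satisfies $\Ad_\kappa\eta=h''\in\fa$. For $y\in\fa$, write $e^{ty}\kappa=\kappa_tb_t$ with $\kappa_t\in K$ and $b_t\in\B$. The element $\Ad_{b_t}\eta=\Ad_{\kappa_t}^{-1}h''$ is self-adjoint and lies in $\eta+\n$, so it equals $\eta$. Hence $\Ad_{\kappa_t}\eta=h''$ for all $t$. Moreover,
\[
\tfrac{d}{dt}(\Lambda,H(e^{ty}\kappa))=\langle y\kappa_tv_\Lambda,\kappa_tv_\Lambda\rangle=(\Ad_{\kappa_t}\Lambda,y).
\]
By linearity in $\Lambda$, this gives $(\eta,H(e^y\kappa))=(h'',y)$.

Apply this repeatedly to the factors of $g^*g=e^\mu k^{-1}e^{2\lambda}ke^\mu$, starting from $\kappa=\dot z$ and using $H(x\kappa b)=H(x\kappa)+H(b)$ for $b\in\B$. We obtain
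\[
\bigl(\eta,H((g^*g)^m\dot z)\bigr)=2m\bigl((h',\lambda)+(h,\mu)\bigr).
\]
Since $\langle\xi_\Lambda,\dot zv_\Lambda\rangle\ne0$ for all $\Lambda$, we have $H((g^*g)^m\dot z)/(2m)\to\nu$. So $(\eta,\nu)=(h',\lambda)+(h,\mu)$.
\end{proof}

\subsection{Scaling invariance}

\begin{proposition}\label{scaling}
For regular $\lambda,\mu$ and $s>0$, we have $\Pi_\ii(s\lambda,s\mu)=s\,\Pi_\ii(\lambda,\mu)$.
\end{proposition}

\begin{proof}
Let $\nu\in\Phi(s_0,K_\ii)$. Since $W_\nu$ is finite, there is a smooth $W_\nu$-invariant function $\psi:\fa\to[0,1]$ which equals $1$ exactly at $\nu$, and whose support meets only those walls of $\fa_+$ that contain $\nu$. At every $\nu'\in\fa_+$, the gradient of $\psi$ for the invariant form is then fixed by $W_{\nu'}$. Consider the continuous function
\[
M(s)=\max_{k\in K_\ii}\psi(\Phi(s,k)).
\]

Given $s$, choose a maximizer $k$, and let $\eta$ be the gradient of $\psi$ at $\Phi(s,k)$. As $\Phi$ is locally Lipschitz, $\psi\circ\Phi$ is differentiable at $(s,k)$, with the same differential as $(\eta,\Phi)$. This differential vanishes along $K_\ii$, so it is zero by Proposition \ref{critical}. Hence
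\[
M(s')\ge M(s)-o(|s'-s|)\quad\text{as }s'\to s.
\]
Since this holds at every $s$, the function $M(s)+\eps s$ is increasing and $M(s)-\eps s$ is decreasing, for every $\eps>0$. So $M$ is constant, equal to $M(s_0)=1$. Thus $\nu\in\Phi(s,K_\ii)$ for all $s$.
\end{proof}

\section{Comparison of the multiplicative and tropical cones}\label{sec:comp}

\subsection{From products to paths}
We now recover a path from a product by letting the scale grow. This is an archimedean counterpart of the folding of triangles in \cite{KM,GR}.

\begin{proposition}\label{folding}
For every word $\ii$ there is $N$ such that $(\lambda,\mu,\nu)\in\cpath^N$ whenever $\lambda,\mu\in\fa_+$ and $\nu\in\Pi_\ii(\lambda,\mu)$.
\end{proposition}

\begin{proof}
By \eqref{ray} and the closedness of $\cpath^N$, we may assume $\lambda,\mu$ regular. Proposition \ref{scaling} provides $k_s\in K_\ii$ with $\Sigma(s\lambda,k_s,s\mu)=s\nu$. For $h\in\fa_+$ and each weight $\gamma$ of $V_{\omega_i}$, put
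\[
F_s(h)=s^{-1}\Sigma(sh,k_s,s\mu),\qquad
c_{i,\gamma}(s)=s^{-1}\log\|E_\gamma k_se^{s\mu}\|_{\omega_i}.
\]
By \eqref{band}, $c_{i,\gamma}(s)\le c-\eps d(\gamma)$ for some $\eps>0$, and $c_{i,\omega_i}(s)\ge-c$. Pass to a sequence $s\to\infty$ along which all $c_{i,\gamma}(s)$ have limits $c_{i,\gamma}\in[-\infty,\infty)$. Then $F_s$ converges to a map $F:\fa_+\to\fa_+$ with
\[
(\omega_i,F(h))=\max_\gamma\bigl(c_{i,\gamma}+(\gamma,h)\bigr),\qquad F(h)-h-\mu\perp\fa_0 .
\]
Since $(\gamma,h)\le(\omega_i,h)$, only finitely many $\gamma$ matter. So $F$ is continuous and is affine on each of finitely many full-dimensional polyhedral cells. The functions $(\omega_i,F)$ are convex, $F(0)=\mu$, and $F(\lambda)=\nu$.

\emph{The linear parts lie in $W$.} At an interior point $h$ of a cell, the $i$th maximum is attained at a single weight $\gamma_i$. For $g=e^{sh}k_se^{s\mu}$, a top flag $\xi'$ of $g^*$ satisfies $\|E_\gamma\xi'_{\omega_i}\|\le\|E_\gamma g\|/\|g\|$. A subsequence of these flags therefore converges to a flag whose $\omega_i$-component has weight $\gamma_i$. By Lemma \ref{flag}, $\gamma_i=w^{-1}\omega_i$ for a single $w\in W$. This $w$ is the linear part of $F$ on the cell.

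\emph{The first linear part is bounded.} If the cell contains $0$, then $c_{i,\gamma_i}=(\omega_i,\mu)$. As $\mu$ is regular, this forces $E_{\gamma_i}k_sv_{\omega_i}\ne0$ for large $s$. By \eqref{band}, $w$ lies in a finite set depending only on $\ii$. Let $N$ bound the lengths of its elements.

\emph{The linear parts decrease.} For generic $\lambda'\in\fa_+$, the segment from $0$ to $\lambda'$ passes from cell to cell through faces of codimension one. Let $w\ne w'$ be consecutive linear parts. The isometry $w'w^{-1}$ fixes a hyperplane pointwise, so it is an orthogonal reflection. Elements of finite order in $W$ are conjugate into finite parabolic subgroups. Hence $w'=s_\beta w$ for a positive real root $\beta$. By convexity,
\[
w'\lambda'-w\lambda'=-(w\lambda',\beta^\vee)\,\beta\ge0 .
\]
Since $\lambda'$ is regular, $w^{-1}\beta$ is negative, that is, $w'<w$.

The path $t\mapsto F(t\lambda')$ now shows that $(\lambda',\mu,F(\lambda'))\in\cpath^N$. Let $\lambda'\to\lambda$.
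\end{proof}

\subsection{The walls of the chamber}
When $\lambda$ and $\mu$ have infinite stabilizers, $e^\lambda ke^\mu$ need not be compact. Strong convergence then gives only lower semicontinuity of its norm. The following estimate will rule out jumps. Fix any norm $|\cdot|$ on $\fa$.

\begin{lemma}\label{quadratic}
Let $\lambda,\mu$ be regular, $k\in K_\ii$, and $\nu_t=\Sigma(\lambda+t\rho,k,\mu+t\rho)$. For $t\ge0$,
\[
(\nu_t,\nu_t)\ge(\nu_0,\nu_0)-c\,t\,(|\lambda|+|\mu|+t),
\]
where $c$ depends only on $\ii$.
\end{lemma}

\begin{proof}
Put $g=e^\lambda ke^\mu$, $a=g^*g$ and $\nu=\sigma(g)$. Let $Y$ be the form $Y_{l+1}$ of \eqref{moment} for $\eta=\nu$. When $\mu$ moves in the direction $\rho$, the derivative of $(\nu,\nu)$ is $2Y(\rho)$. We shall prove
\begin{equation}\label{jensen}
Y(\Lambda)\ge-\log\|(g^*)^{-1}v_\Lambda\|,\qquad\Lambda\in\PP .
\end{equation}
By \eqref{band}, the right side is at least $-c(|\lambda|+|\mu|)$. As $\rho$ is a nonnegative combination of elements of $\PP$, the same bound holds for $Y(\rho)$. Passing to $g^*$ bounds the derivative in $\lambda$, and integration proves the lemma.

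Take $\kappa_m$ from Lemma \ref{compact}, and put $X_m=\Ad_{\kappa_m}\nu$. Then
\[
(X_m,x)=\sum_j\eta_j\langle x\kappa_mv_{\Lambda_j},\kappa_mv_{\Lambda_j}\rangle .
\]
The vectors $\kappa_{m+1}v_{\Lambda_j}=a\kappa_mv_{\Lambda_j}/\|a\kappa_mv_{\Lambda_j}\|$ are tame uniformly in $m$, because $a$ is $e^\mu$ times a bounded operator. Thus $(X_m,\Lambda)\to Y(\Lambda)$. A root vector of height $d$ kills the vectors of depth less than $d$. By \eqref{casimir}, the sum of $|(X_m,x_\tau)|^2$ over roots of height $d$ therefore decays exponentially in $d$, uniformly in $m$. Consequently
\[
\|X_mv_\Lambda\|^2=(X_m,\Lambda)^2+\sum_\tau(\beta_\tau,\Lambda)\,|(X_m,x_\tau)|^2
\]
is bounded.

By Lemma \ref{compact}(c), the spectral measures of $X_m$ at $v_\Lambda$ converge weakly to that of $\frac12\log a$. Their second moments are bounded, so their means converge too. Jensen's inequality gives
\[
Y(\Lambda)=\tfrac12\langle(\log a)v_\Lambda,v_\Lambda\rangle\ge-\tfrac12\log\langle a^{-1}v_\Lambda,v_\Lambda\rangle,
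\]
which is \eqref{jensen}.
\end{proof}

\begin{proposition}\label{continuity}
The map $\Sigma$ is continuous on $\fa_+\times K_\ii\times\fa_+$.
\end{proposition}

\begin{proof}
By \eqref{ray}, it suffices to consider sequences $(\lambda_m,k_m,\mu_m)\to(\lambda,k,\mu)$ with $\lambda_m,\mu_m$ regular. The values of $\Sigma$ are bounded by Proposition \ref{folding}, so we may assume that they converge to some $\nu'$. Put $\nu=\Sigma(\lambda,k,\mu)$. Strong convergence and submultiplicativity of norms give $\nu\le\nu'\le\lambda+\mu$.

Apply Lemma \ref{quadratic} to the sequence. Letting first $m\to\infty$ and then $t\downarrow0$, we obtain $(\nu,\nu)\ge(\nu',\nu')$. Thus $\beta=\nu'-\nu\ge0$ satisfies $(\beta,\nu+\nu')\le0$. Let $S$ be the support of $\beta$ in the Dynkin diagram. As $\nu$ and $\nu'$ are dominant, both are orthogonal to $\alpha_i$ for $i\in S$, and so is $\beta$. For $i\notin S$ we have $(\beta,\alpha_i)\le0$, strictly if $i$ is adjacent to $S$.

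Put $\beta'=\lambda+\mu-\nu\ge\beta$. In the identity
\[
0=(\beta,\nu)=(\beta,\lambda)+(\beta,\mu)+(-\beta,\beta'),
\]
all three terms on the right are nonnegative, hence zero. So $\lambda$ is orthogonal to $\alpha_i$ for all $i\in S$, and $S$ is a union of connected components of the support of $\beta'$.

On the other hand, $\beta'=\sum t_j(\lambda-w_j\lambda)$ by Proposition \ref{folding}. Every component of the support of $\lambda-w\lambda$ contains a vertex $i$ with $(\alpha_i,\lambda)>0$. Indeed, as we apply a reduced word for $w$, a vertex can enter the support only if it has this property or is adjacent to the previous support. The components of the support of $\beta'$ inherit the property. Hence $S$ is empty and $\nu'=\nu$.
\end{proof}

\subsection{Equality of the cones}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{folding} and \ref{pathtrop} give $\coneb\subset\cpath\subset\ctrop$. For a word $\jj$, consider
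\[
Z_\jj=\{(\lambda,\mu,\nu);\ \lambda,\mu\in\fa_+,\ \nu\in\Pi_\jj(\lambda,\mu)\}\subset\coneb .
\]
By Proposition \ref{continuity} and compactness of $K_\jj$, this set is the closure of its part with $\lambda,\mu$ regular. By Proposition \ref{scaling}, it is therefore a closed cone.

Given a triple in $\ctrop$, take $\jj$ from Proposition \ref{approx}. Then $Z_\jj$ contains every $(\lambda_\eps,\mu_\eps,\nu_\eps)$, and hence their limit. So $\ctrop\subset\coneb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tensor}]
By Littelmann's rule \cite{Li}, $V_\nu$ occurs in $V_\lambda\otimes V_\mu$ exactly when there is a Lakshmibai--Seshadri path $\pi$ of shape $\lambda$ such that $\mu+\pi$ stays in $\fa_+$ and ends at $\nu$. These are the paths \eqref{path} subject to an integrality condition. That condition holds whenever all $t_j(\lambda,\alpha_i^\vee)$ are integers.

For a fixed chain, \eqref{path} is a rational linear system in the $t_j$. If it has a solution, it has a rational one, and we take $N$ to be a common denominator. The converse holds because $\cpath$ is a cone.
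\end{proof}

\section*{Appendix: proof of Theorem \ref{additive}}

Let $\ell_\Lambda(\lambda,k,\mu)$ be the supremum of $\langle\lambda ku,ku\rangle+\langle\mu u,u\rangle$ over unit vectors $u\in V_\Lambda$. This is the supremum in the theorem. By \eqref{band}, it is unchanged if we allow all unit vectors of $\HH_\Lambda$ with finite mean depth $\sum d\|E_du\|^2$.

Let $s\downarrow0$ and $(\lambda_s,k_s,\mu_s)\to(\lambda,k,\mu)$, with $k_s\in K_\ii$ and $\lambda,\mu$ regular. Put $g_s=e^{s\lambda_s}k_se^{s\mu_s}$. We claim that $s^{-1}\log\|g_s\|_\Lambda\to\ell_\Lambda(\lambda,k,\mu)$. We have
\[
\|g_s\|_\Lambda=\max_u\ \|e^{s\lambda_s}k_su\|\big/\|e^{-s\mu_s}u\|,
\]
where $u$ runs over the unit vectors in the image of $e^{s\mu_s}$. Testing with fixed $u\in V_\Lambda$ gives the lower bound in the claim. For a maximizer $u_s$ and $t\ge s$, the inequalities of Jensen and H\"older give
\[
s^{-1}\log\|g_s\|_\Lambda\le t^{-1}\log\|e^{t\lambda_s}k_su_s\|+\langle\mu_su_s,u_s\rangle .
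\]
The left side is bounded below and the first term on the right is bounded above. Since $\mu$ is regular, the $u_s$ have bounded mean depth. So every subsequence has a further subsequence converging in norm to some $u$ of finite mean depth. Along it, by Fatou's lemma, the upper limit is at most $t^{-1}\log\|e^{t\lambda}ku\|+\langle\mu u,u\rangle$. Letting $t\downarrow0$ proves the claim.

Thus $\ell$ exists for regular $\lambda,\mu$, and is the locally uniform limit of $s^{-1}\Sigma(s\lambda,k,s\mu)$. It is continuous there, and $\ell(\lambda,K_\ii,\mu)=\Pi_\ii(\lambda,\mu)$ by Proposition \ref{scaling}. The estimate of Lemma \ref{quadratic} is homogeneous, so it also holds for $\ell$.

On all of $\fa_+\times K_\ii\times\fa_+$, the function $\ell_\Lambda$ is lower semicontinuous, being a supremum of continuous functions. Adding $t\rho$ to $\lambda$ and $\mu$ increases it by at most $2t(\Lambda,\rho)$. Hence it satisfies the analog of \eqref{ray}. It follows that $\ell$ exists everywhere and that $(\lambda,\mu,\ell)\in\cpath^N$; in particular $\ell\le\lambda+\mu$.

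These are all the properties of $\Sigma$ used in the proof of Proposition \ref{continuity}, so $\ell$ is continuous. By compactness of $K_\ii$, the equality $\ell(\lambda,K_\ii,\mu)=\Pi_\ii(\lambda,\mu)$ extends to all $\lambda,\mu\in\fa_+$. \qed

\end{document}
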